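\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\title[Three-manifolds with bounded weight]{\bf Classification of 3-manifolds with nonnegative Bakry-Emery Ricci tensor and bounded weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that a complete noncompact 3-manifold with $Ric+\nabla^2f\geq 0$ and $f$ bounded is diffeomorphic to $\mathbb{R}^3$, unless its universal cover splits off a line isometrically. This completes a partial classification of G. Liu. The result extends to the condition $Ric+\nabla^2f+\kappa\, df\otimes df\geq 0$ for every $\kappa<\frac12$. It holds with a warped splitting for $\kappa=\frac12$ and fails for $\kappa>\frac12$. If the fundamental group is infinite, a lower bound on $f$ suffices for the splitting.
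\end{abstract}
\maketitle

\section{\bf{Introduction}}

Let $(M,g)$ be a Riemannian manifold and let $f$ be a smooth function on it. The geometry of the measure $dm=e^{-f}dvol$ is governed by the Bakry-Emery Ricci tensor
$$Ric_f=Ric+\nabla^2f.$$
If $Ric_f\geq0$ and $f$ is bounded, many theorems on nonnegative Ricci curvature survive. Lichnerowicz \cite{Lc} proved the splitting theorem in this setting. Wei and Wylie \cite{WW} developed the comparison geometry, and asked whether such a manifold always carries a metric of nonnegative Ricci curvature (see \cite{Li} for this question in higher dimensions). Wylie \cite{W} and Wylie-Yeroshkin \cite{WY} later showed that much of the theory needs only a weaker condition, called $CD(0,1)$. In dimension three it reads
$$Ric_f^1:=Ric_f+\tfrac12\,df\otimes df\geq0.$$

Without a weight, the three dimensional picture is known. By the work of Schoen-Yau \cite{SY} and Liu \cite{L1}, a complete noncompact 3-manifold with $Ric\geq0$ is diffeomorphic to $\mathbb{R}^3$, or its universal cover splits. Their proofs use the theorem of Fischer-Colbrie and Schoen \cite{FS} on the conformal type of stable minimal surfaces. Cucinotta, Magnabosco and Semola \cite{CMS} recently gave another proof, which extends to noncollapsed $RCD(0,3)$ spaces.

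The weighted problem was taken up by Liu in \cite{L2}. He showed by a local example that stability no longer restricts the conformal type, and he obtained a partial classification for bounded $f$. Two points were left open in the noncompact case. The splitting required $Ric_f$ to have rank at least two everywhere, and in the other alternative the manifold was only shown to be contractible.

In this paper we settle both points. The main result, Theorem \ref{main}, says that \emph{a complete 3-manifold with $Ric^1_f\geq0$ and bounded $f$ is diffeomorphic to $\mathbb{R}^3$ or to a spherical space form, or else its universal cover splits}. The splitting is a warped product in general and a Riemannian product if $Ric_f\geq0$. It follows that the question of Wei and Wylie has a positive answer in dimension three. Examples show that the constant $\frac12$ is optimal and that neither of the two bounds on $f$ can be dropped.

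The paper is arranged as follows. Section 2 recalls the comparison estimates. In section 3 we prove that one weighted area-minimizing boundary forces a splitting, and we apply this to infinite fundamental groups. There $f$ is only assumed to be bounded below. The example in section 4 shows that an arbitrarily small logarithmic decrease of $f$ destroys this result. Contractible manifolds are treated in section 5, and the classification is given in section 6.

\section{\bf{Comparison formulas}}

Ambient manifolds are connected and three dimensional. They have no boundary unless we say so, and they need not be orientable. We write $\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$, and $A_f$ for the area with weight $e^{-f}$. Covers carry the lifted metric and weight. The results of this section are known \cite{WW}\cite{W}\cite{WY}, and we include the short proofs.

\begin{definition}
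We say that $(M,g,f)$ \emph{splits} if $M=\mathbb{R}\times\Sigma$ and
$$g=dt^2+e^{\phi(t)}g_\Sigma,\qquad f(t,x)=\phi(t)+\psi(x).$$
It \emph{splits isometrically} if moreover $\phi=0$.
\end{definition}
On a manifold that splits, $Ric_f^1(\partial_t,\partial_t)=0$.

Consider a family of parallel surfaces along a unit speed normal geodesic with parameter $r$. Let $A$ be the second fundamental form, $H$ its trace, and $J_f$ the weighted area element. Put $H_f=H-f'=(\log J_f)'$. The Riccati equation is
\begin{equation}\label{ric}
H_f'=-|A|^2-Ric_f(\partial_r,\partial_r).
\end{equation}
If $Ric^1_f\geq0$, the right side is at most $-\frac12H^2+\frac12f'^2=-\frac12H_f^2-f'H_f$. Hence
\begin{equation}\label{ode}
\frac{dy}{ds}\leq-\frac{y^2}{2},\qquad\text{where } y=e^fH_f,\quad s=\int_0^re^{-f}.
\end{equation}
Laplacian inequalities for distance functions are meant in the barrier sense. They then hold in the sense of distributions as well.

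\begin{lemma}\label{comp}
Let $Ric_f^1\geq0$ on a possibly incomplete 3-manifold, and suppose that the closed ball $\overline B(x,R)$ is compact. Let $r=d(x,\cdot)$.
\begin{itemize}
\item[(a)] If $f\geq-a$, then $J_f\leq e^{f(x)+2a}r^2$ in polar coordinates at $x$, up to the cut locus. In particular $m(B(x,R))\leq \frac{4\pi}{3}e^{f(x)+2a}R^3$.
\item[(b)] If $|f|\leq a$, then $\Delta_fr\leq k/r$ with $k=2e^{2a}$, and
$$\frac{m(B(x,r_2))}{m(B(x,r_1))}\leq e^{4a}\Big(\frac{r_2}{r_1}\Big)^3\qquad(0<r_1<r_2\leq R).$$
\end{itemize}
\end{lemma}
\begin{proof}
From \eqref{ode} we get $y\leq2/s$, that is, $H_f\leq2e^{-f}/s=(\log s^2)'$. So $J_f/s^2$ is nonincreasing, and its limit at $r=0$ is $e^{f(x)}$. In case (a) we have $s\leq e^ar$, which gives the claim. In case (b) we also have $s\geq e^{-a}r$. Thus $H_f\leq k/r$ and $J_f(\lambda r)\leq e^{4a}\lambda^2J_f(r)$ for $\lambda\geq1$, where $J_f$ is set to zero past the cut locus. Integrate this with $\lambda=r_2/r_1$.
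\end{proof}

\begin{lemma}[Wylie]\label{split}
Let $M$ be complete with $Ric_f^1\geq0$. If there is a smooth function $b$ with $|\nabla b|=1$ and $\Delta_fb=0$, then $M$ splits. Such a function exists if $f$ is bounded and $M$ contains a line. If $Ric_f+\kappa\,df\otimes df\geq0$ for some $\kappa<\frac12$, then $M$ splits isometrically whenever it splits.
\end{lemma}
\begin{proof}
The flow of $\nabla b$ identifies $M$ with $\mathbb{R}\times\Sigma$, where $t=b$ and $g=dt^2+g_t$. All level sets have $H=f_t$, so \eqref{ric} becomes
$$0=\big|A-\tfrac12f_tg_t\big|^2+Ric^1_f(\partial_t,\partial_t).$$
Therefore $A=\frac12f_tg_t$, and $\partial_t$ lies in the kernel of the nonnegative tensor $Ric_f^1$. For $X$ tangent to a level set, the Codazzi equation gives $Ric(\partial_t,X)=-\frac12Xf_t$. Also $\nabla^2f(\partial_t,X)=Xf_t-\frac12f_tXf$. Adding up,
$$0=Ric_f^1(\partial_t,X)=\tfrac12Xf_t.$$
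So $f=\phi(t)+\psi(x)$ with $\phi(0)=0$, and $\partial_tg_t=2A$ yields $g_t=e^{\phi}g_0$. Under the stronger curvature condition, $0=Ric_f^1(\partial_t,\partial_t)\geq(\frac12-\kappa)\phi'^2$, so $\phi=0$.

Suppose that $f$ is bounded and $\gamma$ is a line. By Lemma \ref{comp}(b), the functions $b^\pm=\lim_{t\to\infty}(d(\cdot,\gamma(\pm t))-t)$ are $f$-superharmonic. Their sum is nonnegative and vanishes on $\gamma$, so it vanishes everywhere. Hence $b^+$ is $f$-harmonic and smooth, and $|\nabla b^+|=1$.
\end{proof}

\section{\bf{An application to weighted area-minimizing boundaries}}

The weighted perimeter $P_f$ of a set is its ordinary perimeter for the metric $e^{-f}g$. We call a set \emph{minimizing} in an open set $U$ if no compactly supported change in $U$ decreases $P_f$. By the regularity theory in dimension three \cite{Si}, after a change on a null set its boundary in $U$ is a smooth properly embedded surface with $H_f=0$.

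For constant $f$, the next proposition is due to Anderson-Rodriguez \cite{AR} under a curvature bound; for the general case see \cite{L1}\cite{CEM}. The proofs in \cite{L1}\cite{L2}\cite{CEM} perturb the metric to produce further minimal surfaces. We show instead that the distance from the given surface is $f$-harmonic. For a related use of distance functions and parabolicity, see \cite{CM}.

\begin{prop}\label{bdry}
Let $(M^3,g,f)$ be complete with $Ric_f^1\geq0$ and $f$ bounded below. If some set $E$ is minimizing in $M$ and $\Sigma=\partial E$ is nonempty, then $M$ splits.
\end{prop}
\begin{proof}
Let $\Omega=M\setminus\overline E$, and let $v\geq0$ be a compactly supported Lipschitz function on $\overline\Omega$. Comparing $E$ with $E\cup\{v>t\}$, we get
$$A_f(\Sigma\cap\{v>t\})\leq A_f(\Omega\cap\{v=t\})$$
for almost every $t>0$. By the coarea formula,
\begin{equation}\label{trace}
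\int_\Sigma v\,dA_f\leq\int_\Omega|\nabla v|\,dm.
\end{equation}
Fix $p\in M$ and let $r=d(p,\cdot)$. The choice $v=\min\{1,(2-r/R)_+\}$ and Lemma \ref{comp}(a) give $A_f(\Sigma\cap B(p,R))\leq CR^2$.

Let $\rho=d(\cdot,\Sigma)$ on $\overline\Omega$. Since $H_f=0$ on $\Sigma$, \eqref{ode} gives $H_f\leq0$ along every normal geodesic up to its cut point. This has two consequences. First, $\mu=-(\Delta_f\rho)\,m$ is a nonnegative Radon measure on $\Omega$, with smooth density near $\Sigma$. Second, $J_f$ is nonincreasing along the normal geodesics, so for all $T,R>0$
\begin{equation}\label{tube}
m\big(\{0<\rho<T\}\cap B(p,R)\big)\leq T\,A_f(\Sigma\cap B(p,R+T))\leq CT(R+T)^2.
\end{equation}

The outer normal of $\Omega$ is $-\nabla\rho$. Integration by parts and \eqref{trace} give
\begin{equation}\label{key}
\begin{aligned}
\int_\Omega v\,d\mu&=\int_\Sigma v\,dA_f+\int_\Omega\langle\nabla v,\nabla\rho\rangle\,dm\\
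&\leq\int_{\{v>0\}}\big(|\nabla v|+\langle\nabla v,\nabla\rho\rangle\big)\,dm
\leq\frac12\int_{\{v>0\}}|\nabla v+\nabla\rho|^2\,dm.
\end{aligned}
\end{equation}
The last step uses $|\nabla v|\leq\frac12(|\nabla v|^2+1)$ and $|\nabla\rho|=1$.

Fix $T$. For large $R$ define
$$\eta=\begin{cases}1&r\leq R,\\ 2-\log r/\log R&R<r<R^2,\\0&r\geq R^2,\end{cases}$$
and take $v=(T\eta-\rho)_+$. On $\{v>0\}$ we have $\rho<T$ and $\nabla v+\nabla\rho=T\nabla\eta$. Thus
$$\int_{\Omega\cap B(p,R)}(T-\rho)_+\,d\mu\leq\frac{T^2}{2}\int_{\{0<\rho<T\}}|\nabla\eta|^2\,dm\leq\frac{C(T)}{\log R}.$$
Indeed, by \eqref{tube} each of the $O(\log R)$ dyadic annuli between $R$ and $R^2$ contributes $O(1/\log^2R)$. Letting $R\to\infty$ shows that $\mu=0$ on $\{\rho<T\}$. As $T$ is arbitrary, $\mu=0$.

The complement of $E$ is also minimizing, so the same holds on the other side of $\Sigma$. The signed distance $b$ from $\Sigma$ is therefore weakly $f$-harmonic off $\Sigma$, and it is smooth near $\Sigma$. So $b$ is smooth on $M$, with $\Delta_fb=0$ and $|\nabla b|=1$. Now apply Lemma \ref{split}.
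\end{proof}

We also need Anderson's existence result \cite{An}, which was used with weights in \cite{L2}. We give a proof, to make clear that it needs no bound on $f$.

\begin{lemma}[Anderson]\label{exist}
If $\pi_1(M)$ has an element $\tau$ of infinite order, then the universal cover $\tilde M$ contains a minimizing set with nonempty boundary.
\end{lemma}
\begin{proof}
By a partition of unity, choose a smooth function $h$ on $\tilde M$ with $h\circ\tau=h+1$. Fix a connected, relatively compact open set $O\subset\tilde M$ which meets $\tau O$. Let $D$ be a connected, relatively compact smooth domain in $\tilde M/\langle\tau\rangle$ whose preimage $\tilde D$ contains $\overline O$.

Consider the functions $u:\tilde D\to\mathbb{Z}$ for which $u-h$ descends to a $BV$ function on $D$. An example is $\lfloor h+c\rfloor$ for generic $c$. The measure $|\nabla u|$ descends to $D$, and we put $\mathcal E(u)=\int_De^{-f}|\nabla u|$. After adding an integer to $u$, the mean of $u-h$ lies in $[0,1]$. So the Poincar\'e inequality and $BV$ compactness give a minimizer $u$.

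Let $E=\{u\geq0\}$. Then $\{u\geq j\}=\tau^jE$, so $\nabla u=\sum_j\nabla\chi_{\tau^jE}$, and the coarea formula gives $\mathcal E(u)=P_f(E;\tilde D)$. Suppose that a set $F$ of finite perimeter agrees with $E$ outside a compact subset of $\tilde D$. Then
$$u'=u+\sum_j(\chi_{\tau^jF}-\chi_{\tau^jE})$$
is a competitor, and $\nabla u'=\sum_j\nabla\chi_{\tau^jF}$. Hence $P_f(E;\tilde D)\leq\mathcal E(u')\leq P_f(F;\tilde D)$. So $E$ and its translates are minimizing in $\tilde D$.

Since $u\circ\tau=u+1$, the function $u$ is not constant on $O$. Thus the boundary of some translate of $E$ meets $O$. Let $D$ run through an exhaustion. By the compactness theorem and the density estimates for minimizing sets \cite{Si}, these translates subconverge to a set which is minimizing in $\tilde M$ and whose boundary meets $\overline O$.
\end{proof}

\begin{theorem}\label{pi1}
Let $(M^3,g,f)$ be complete with $Ric_f^1\geq0$ and $f$ bounded below. Then either $\pi_1(M)$ is finite or the universal cover splits.
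\end{theorem}
\begin{proof}
By Proposition \ref{bdry} and Lemma \ref{exist}, it suffices to show that $\pi_1(M)$ cannot be an infinite torsion group. Suppose it is. Passing to a double cover, we may assume that $M$ is orientable. A nontrivial element is represented by a loop which has finite order, and is nontrivial, in some compact connected submanifold. By Epstein's theorem \cite[Theorem 9.8]{He}, a compact orientable 3-manifold with torsion in its fundamental group has a closed connected summand $Q$ with $\pi_1(Q)$ finite and nontrivial. So $M=Q\#M'$ and $\pi_1(M)=\pi_1(Q)*\pi_1(M')$. This group is infinite, so both factors are nontrivial. It then has an element of infinite order, a contradiction.
\end{proof}

\section{\bf{An example with unbounded weight}}

We show that the lower bound in Theorem \ref{pi1} cannot be relaxed to $f\geq-\epsilon\log(1+r^2)$ for any $\epsilon>0$, where $r$ is the distance from a point. The construction is a weighted variant of Nabonnand's doubly warped metrics \cite{Na}.

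On $M=\mathbb{R}^2\times\mathbb{S}^1$, with polar coordinates $(t,\alpha)$ on $\mathbb{R}^2$, let
$$g=dt^2+u_1(t)^2d\alpha^2+u_2(t)^2d\beta^2,\qquad f=f(t),\qquad W=u_1u_2e^{-f}.$$
In the orthonormal frame $\partial_t$, $e_1=\partial_\alpha/u_1$, $e_2=\partial_\beta/u_2$, the tensor $Ric_f$ is diagonal, and
$$Ric_f(e_i,e_i)=-\frac1W\Big(\frac{Wu_i'}{u_i}\Big)',\qquad
Ric_f(\partial_t,\partial_t)=-(\log W)''-\sum_{i=1}^2\Big(\frac{u_i'}{u_i}\Big)^2.$$
For $0<\epsilon<1$ take
$$u_1=t(1+t^2)^{-\epsilon/2},\qquad u_2=(1+t^2)^{-\epsilon/2},\qquad f=-\epsilon\log(1+t^2).$$
The metric is smooth and complete, and $W=t$. We obtain
$$Ric_f(e_i,e_i)=\frac{2\epsilon}{(1+t^2)^2},\qquad Ric_f(\partial_t,\partial_t)=\frac{2\epsilon\,(1+(1-\epsilon)t^2)}{(1+t^2)^2}.$$
So $Ric_f>0$, and the universal cover does not split, although $\pi_1(M)=\mathbb{Z}$. Note that $f\leq0$.

\section{\bf{Applications to the contractible case}}

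In this section $(M^3,g,f)$ is complete and noncompact, $Ric_f^1\geq0$ and $|f|\leq a$. Fix $p\in M$ and put
$$\theta=\limsup_{r\to\infty}\frac{m(B(p,r))}{r^3}.$$
As in \cite{CMS}, we separate the cases $\theta>0$ and $\theta=0$. In the first case \cite{CMS} relies on Cheeger-Colding theory. We use instead Sormani's idea \cite{So} of estimating the excess at the midpoint of a shortest loop, and apply it to covers of the complement of a compact set. The barrier is of the type introduced by Abresch and Gromoll \cite{AG}.

\begin{lemma}\label{rays}
Suppose $\theta>0$, and let $Z$ be the union of all rays from $p$. Then $d(z,Z)=o(d(p,z))$ as $z\to\infty$.
\end{lemma}
\begin{proof}
Let $c(\xi)$ be the cut time of a unit vector $\xi\in T_pM$. By Lemma \ref{comp}(a) and dominated convergence,
$$m(B(p,r)\setminus Z)\leq C\int_{\{c<\infty\}}\min\{c(\xi),r\}^3\,d\xi=o(r^3).$$
Letting $r_2\to\infty$ in Lemma \ref{comp}(b), we get $m(B(z,t))\geq e^{-4a}\theta t^3$ for all $z$ and $t$. So for each $\delta>0$, the ball $B(z,\delta d(p,z))$ meets $Z$ once $d(p,z)$ is large.
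\end{proof}

\begin{prop}\label{fg}
Suppose $\theta>0$. Let $K\subset M$ be a nonempty compact smooth domain, and let $X$ be the closure of a component of $M\setminus K$. Then $\pi_1(X)$ is finitely generated.
\end{prop}
\begin{proof}
Let $\rho=d(\cdot,\partial X)$ on $X$. Since $\partial X$ is compact, $|\rho-d(p,\cdot)|\leq C_0$ on $X$. For large $r$ the set $U=\{\rho<r\}$ is connected, and it lies in a compact connected submanifold of $X$. So it suffices to prove that $\pi_1(U)\to\pi_1(X)$ is onto for large $r$.

Suppose that this fails for arbitrarily large $r$. Let $\pi:X'\to X$ be the nontrivial connected cover corresponding to the image of $\pi_1(U)$. With its length metric, $X'$ is a proper metric space. One component $U'$ of $\pi^{-1}(U)$ projects homeomorphically onto $U$. Put
$$S_1=\partial X'\cap U',\qquad S_2=\partial X'\setminus S_1,\qquad d_i=d(\cdot,S_i),\qquad 2R=d(S_1,S_2).$$
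Then $S_1$ is compact, $S_2$ is closed and nonempty, and $\rho\circ\pi=\min\{d_1,d_2\}$. Every path from $S_1$ to $S_2$ leaves $\pi^{-1}(U)$, so $R\geq r$. Let $x$ be the midpoint of a shortest such path. Then $d_1(x)=d_2(x)=R$. The excess
$$w=d_1+d_2-2R$$
is nonnegative and $2$-Lipschitz, and $w(x)=0$.

On $B(x,R/2)$ we have $R/2<d_i<3R/2$. A shortest path from a point of this ball to $S_i$ is too short to touch both $S_1$ and $S_2$. So it is a geodesic which lies in the interior of $X'$ except for its endpoint. The Laplacian comparison applies along this geodesic and gives $\Delta_fd_i\leq k/d_i$, where $k=2e^{2a}$. Hence
\begin{equation}\label{excess}
\Delta_fw\leq\frac{4k}{R}\qquad\text{on }B(x,R/2).
\end{equation}

Set
$$c=\tfrac12\,4^{-k},\qquad\delta=\tfrac15\,c\,3^{-k-2},\qquad\ell=\delta R.$$
If $r$ is large, Lemma \ref{rays} gives a point of $Z$ within distance $\ell/8$ of $\pi(x)$. Go from $\pi(x)$ to that point, and then follow its ray outward for length $\ell$. This path has length less than $2\ell<R$, so it stays in $X$. Lift it starting at $x$, and call the endpoint $y$. Then $d(x,y)<2\ell$, and for large $r$
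$$\rho(\pi(y))\geq R+\tfrac78\ell-2C_0\geq R+\tfrac12\ell.$$
Thus $w(y)\geq\ell$, and $w\geq\ell/2$ on $\overline B(y,\ell/4)$. Let $d_y=d(y,\cdot)$. It follows that $x$ lies in the annulus $\mathcal A=\{\ell/4<d_y<3\ell\}$, whose closure is contained in $B(x,R/2)$.

Consider the decreasing function
$$G(t)=c\ell\big((\ell/t)^k-3^{-k}\big).$$
Since $G(\ell/4)\leq\ell/2$ and $G(3\ell)=0$, we have $w\geq G(d_y)$ on $\partial\mathcal A$. On $\mathcal A$, Lemma \ref{comp}(b) gives
$$\Delta_fG(d_y)\geq G''(d_y)+\frac{k}{d_y}G'(d_y)=\frac{ck}{\ell}\Big(\frac{\ell}{d_y}\Big)^{k+2}\geq\frac{5k}{R}.$$
By \eqref{excess} and the maximum principle, $w\geq G(d_y)>0$ on $\mathcal A$. This contradicts $w(x)=0$.
\end{proof}

When $\theta=0$ we follow the strategy of \cite{CMS}, which combines a conformal change, a width estimate and a Margulis lemma. The point is that this strategy needs nothing from the curvature beyond Lemma \ref{comp}(b). Write $\|M\|$ for the simplicial volume of an oriented open manifold, defined with locally finite chains. Call $U$ \emph{amenable in} $W\supset U$ if the image of $\pi_1(U,x)\to\pi_1(W,x)$ is amenable for all $x\in U$. We use three known results.

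\begin{itemize}
\item[(A)] (Breuillard-Green-Tao \cite[Corollary 11.17]{BGT}.) For each $N$ there is $\epsilon_0>0$ with the following property. Let $Y$ be a metric space in which every ball of radius $4$ is covered by $N$ balls of radius $1$. Let $\Gamma$ be a group of isometries such that $\{\gamma:\gamma y\in B\}$ is finite for every $y\in Y$ and every bounded set $B$. Then for each $y$, the elements with $d(\gamma y,y)<\epsilon_0$ generate a virtually nilpotent group.

\item[(B)] (Papasoglu \cite[Theorem 3.1]{Pa}, extending a theorem of Guth.) There is $\epsilon_1>0$ with the following property. If all balls of radius $\sigma$ in a complete 3-manifold have volume at most $\epsilon_1\sigma^3$, then there is a continuous map to a locally finite simplicial complex of dimension at most $2$, such that the preimage of each simplex has diameter at most $\sigma$.

\item[(C)] (Gromov; see Frigerio-Moraschini \cite[Corollary 11]{FM}.) Let $\{U_j\}_{j\in\mathbb{N}}$ be a locally finite cover of an oriented open 3-manifold $M$ by relatively compact open sets which are amenable in $M$. Suppose that its multiplicity is at most $3$. Suppose also that there is a locally finite family of open sets $W_j\supset U_j$ with compact complements, such that $U_j$ is amenable in $W_j$ for all large $j$. Then $\|M\|=0$.
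\end{itemize}

\begin{lemma}\label{marg}
There is $\epsilon=\epsilon(a)\in(0,1)$ such that for all $x\in M$ and $r>0$, the image of $\pi_1(B(x,\epsilon r))$ in $\pi_1(B(x,r))$ is virtually nilpotent.
\end{lemma}
\begin{proof}
The hypotheses are invariant under scaling of $g$, so let $r=10$. Choose a compact connected smooth domain $D$ with $B(x,9)\subset D\subset B(x,10)$. Its universal cover $\tilde D$ is a proper length space. Let $Y\subset\tilde D$ be the set of lifts of $x$. The balls of radius $\frac12$ in $\tilde D$ about points of $Y$ all have the same measure, and Lemma \ref{comp}(b) applies to the balls of radius $5$ about these points. So a $1$-separated subset of a ball of radius $4$ in $Y$ has at most $10^3e^{4a}$ points. Thus (A) applies to the action of $\pi_1(D)$ on $Y$, with some $\epsilon_0=\epsilon_0(a)<1$. The group $\pi_1(B(x,\epsilon_0/3),x)$ is generated by loops of length less than $\epsilon_0$. Hence its image in $\pi_1(D)$ is virtually nilpotent, and we may take $\epsilon=\epsilon_0/30$.
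\end{proof}

\begin{prop}\label{simp}
If $\theta=0$ and $M$ is oriented, then $\|M\|=0$.
\end{prop}
\begin{proof}
Let $r=d(p,\cdot)$, and choose a smooth function $\hat r$ with $r\leq\hat r\leq r+1$ and $|\nabla\hat r|\leq2$. For $L\geq1$ put
$$\lambda=L+\hat r,\qquad\bar g=\lambda^{-2}g.$$
The metric $\bar g$ is complete, and $\log\lambda$ is $2$-Lipschitz for $\bar g$. So for $t\leq1$, on $B_{\bar g}(x,t)$ we have $e^{-2}\leq\lambda/\lambda(x)\leq e^2$, and
\begin{equation}\label{incl}
B_{\bar g}(x,t)\subset B(x,e^2t\lambda(x))\subset B(p,9\lambda(x)).
\end{equation}
Therefore
$$vol_{\bar g}(B_{\bar g}(x,1))\leq e^{6+a}\lambda(x)^{-3}\,m(B(p,9\lambda(x))).$$
Since $\theta=0$, the right side tends to zero uniformly in $x$ as $L\to\infty$.

Let $\sigma=\epsilon/120$, with $\epsilon$ from Lemma \ref{marg}. Fix $L$ so large that (B) applies to $\bar g$ and $\sigma$, and let $F:M\to P$ be the resulting map. It is proper, since $P$ is locally finite and simplices have bounded preimages. So each point of $P$ has a neighborhood whose preimage has $\bar g$-diameter at most $3\sigma$. As $\dim P\leq2$, these neighborhoods have a locally finite open refinement of multiplicity at most $3$. The nonempty preimages form a locally finite cover $\{U_j\}_{j\in\mathbb{N}}$ of $M$, of multiplicity at most $3$, by open sets of $\bar g$-diameter at most $3\sigma$.

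Pick $x_j\in U_j$ and let $r_j=r(x_j)$, so that $r_j\to\infty$. By \eqref{incl} with $t=4\sigma$,
$$U_j\subset B(x_j,\epsilon\lambda(x_j)/4).$$
By Lemma \ref{marg}, each $U_j$ is amenable in $M$. If $r_j\geq L+1$, then $\lambda(x_j)\leq2r_j$, so $U_j$ is amenable in $B(x_j,r_j/2)$. It is then also amenable in $W_j=M\setminus\overline B(p,r_j/3)$. For the finitely many other $j$, put $W_j=M$. The family $\{W_j\}$ is locally finite, and (C) gives $\|M\|=0$.
\end{proof}

\begin{cor}\label{R3}
If $M$ is contractible, then it is diffeomorphic to $\mathbb{R}^3$.
\end{cor}
\begin{proof}
Smooth structures are unique in dimension three, so it is enough to find a homeomorphism. Bargagnati and Frigerio \cite{BF} proved that a contractible open 3-manifold other than $\mathbb{R}^3$ has infinite simplicial volume. With Proposition \ref{simp}, this settles the case $\theta=0$.

Let $\theta>0$. By the Poincar\'e conjecture \cite{MT}, $M$ is irreducible. Tucker's theorem \cite{Tu} says that an orientable irreducible open 3-manifold is the interior of a compact manifold, provided that each component of the complement of each compact polyhedron has finitely generated fundamental group. This condition follows from Proposition \ref{fg}, applied to a smooth regular neighborhood of the polyhedron. So $M$ is the interior of a compact contractible 3-manifold. Its boundary is a sphere, and by the Poincar\'e conjecture it is a ball.
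\end{proof}

\section{\bf{Classification of complete 3-manifolds with bounded weight}}

For noncompact $M$ with $Ric_f\geq0$ and bounded $f$, Theorem 3 of \cite{L2} gives the following alternative: either $M$ is contractible, or every point lies on a totally geodesic surface whose normal is a null vector of $Ric_f$. In the second case it gives a splitting when $Ric_f$ has rank at least two everywhere. We can now prove the full statement. The setting of \cite{L2} is the case $\kappa=0$.

\begin{theorem}\label{main}
Let $(M^3,g)$ be complete, let $f$ be bounded, and suppose that
$$Ric+\nabla^2f+\kappa\,df\otimes df\geq0$$
for some constant $\kappa\leq\frac12$.
\begin{itemize}
\item If $M$ is noncompact, then $M$ is diffeomorphic to $\mathbb{R}^3$ or its universal cover splits.
\item If $M$ is compact, then $M$ is diffeomorphic to a spherical space form or its universal cover splits.
\end{itemize}
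When the universal cover splits as $\mathbb{R}\times\Sigma$, the surface $\Sigma$ is conformal to $\mathbb{S}^2$ or $\mathbb{C}$. If $\kappa<\frac12$, the splitting is a Riemannian product and $f$ is constant on the lines $\mathbb{R}\times\{x\}$.
\end{theorem}
\begin{proof}
The hypothesis implies $Ric_f^1\geq0$. If $\pi_1(M)$ is infinite, then $\tilde M$ splits by Theorem \ref{pi1}. Assume that $\pi_1(M)$ is finite. If $M$ is compact, it is diffeomorphic to a spherical space form by Perelman's theorem \cite{MT}.

Let $M$ be noncompact. If $\tilde M$ has more than one end, it contains a line and splits by Lemma \ref{split}. If $\tilde M$ has one end, then $H_2(\tilde M)\cong H_c^1(\tilde M)=0$. Also $H_3(\tilde M)=0$, so $\tilde M$ is contractible. A nontrivial finite group cannot act freely on a contractible manifold. Hence $M=\tilde M$, and $M$ is diffeomorphic to $\mathbb{R}^3$ by Corollary \ref{R3}.

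Suppose that $\tilde M$ splits. Then $\Sigma$ is complete and simply connected. Since $\phi$ is bounded, $g$ is bi-Lipschitz to $dt^2+g_\Sigma$. By Lemma \ref{comp}(a), $\tilde M$ has at most cubic volume growth, so $\Sigma$ has at most quadratic area growth. Thus $\Sigma$ carries no nonconstant bounded harmonic function \cite{CY}, and it is not conformal to the disk. The last assertion is part of Lemma \ref{split}.
\end{proof}

As a consequence we answer the question of Wei and Wylie in dimension three.

\begin{cor}
A 3-manifold admits a complete metric and a bounded function $f$ with $Ric_f\geq0$ if and only if it admits a complete metric of nonnegative sectional curvature.
\end{cor}
\begin{proof}
In one direction take $f=0$. In the other, by Theorem \ref{main} we may assume that $\tilde M=\mathbb{R}\times\Sigma$ isometrically, with $f=\psi(x)$. We may also assume that $\Sigma$ is not flat. At a point where $K_\Sigma\neq0$, the parallel field $\partial_t$ spans the kernel of $Ric$. So every deck transformation sends $\partial_t$ to $\pm\partial_t$. Hence the complete metric
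$$dt^2+e^{-f}(g-dt^2)=dt^2+e^{-\psi}g_\Sigma$$
descends to $M$. As observed in \cite{L2}, the metric $e^{-\psi}g_\Sigma$ has nonnegative curvature. Indeed, its curvature is $e^{\psi}(K_\Sigma+\frac12\Delta_\Sigma\psi)=\frac12e^{\psi}\operatorname{tr}Ric_f$.
\end{proof}

\begin{remark}
The constant $\frac12$ is optimal. On $\mathbb{R}\times\mathbb{S}^2$ take
$$g=dt^2+\delta^2e^{\sin t+2\epsilon\sin^2t}g_{\mathbb{S}^2},\qquad f=\sin t,\qquad0\leq\epsilon\leq1.$$
The tensor $T=Ric_f+\kappa\,df\otimes df$ has no mixed terms, and it is positive on the spheres if $\delta$ is small. Moreover
$$T(\partial_t,\partial_t)=4\epsilon+\big(\kappa-\tfrac12-8\epsilon-4\epsilon\sin t-8\epsilon^2\sin^2t\big)\cos^2t.$$
For $\kappa=\frac12$ and $\epsilon=0$ we get $T\geq0$, so nontrivial warping does occur at the endpoint. For $\kappa>\frac12$ and $0<20\epsilon\leq\kappa-\frac12$ we get $T>0$. On a manifold that splits, $T$ cannot be positive definite at a critical point of $f$. So Theorem \ref{main} fails for every $\kappa>\frac12$. It fails in the compact case too, since the example descends to $\mathbb{S}^1\times\mathbb{S}^2$.
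\end{remark}

\begin{remark}
Neither bound on $f$ can be removed from Theorem \ref{main}, even if $Ric_f>0$. Section 4 gives a counterexample with $f\leq0$. Liu's example \cite{L2}, with $g=dt^2+e^tg_{\mathbb{S}^2}$ and $f=t^2$, is a counterexample with $f\geq0$. When $f$ is only bounded below, Theorem \ref{pi1} still describes the case of infinite fundamental group. We do not determine here which topological types with finite fundamental group can then occur.
\end{remark}

\end{document}
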